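\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\complex}{\mathbb C}
\newcommand{\id}{\mathbf{1}}
\newcommand{\tr}[1]{\mathrm{tr}\left[#1\right]}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\state}{\mathcal{S}}
\newcommand{\effect}{\mathcal{E}}
\newcommand{\meter}{\mathcal{M}}
\newcommand{\rmeter}{\tilde{\mathcal{M}}}
\newcommand{\dich}{\mathcal{D}}
\newcommand{\eff}[1]{\mathcal{M}_{#1\text{-}\mathrm{eff}}}
\newcommand{\simu}[1]{\mathfrak{sim}(#1)}

\begin{document}

\title[Operational restrictions with prescribed effects]{Operational
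restrictions with prescribed effects in general probabilistic theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An operational restriction of a general probabilistic theory is a set of
meters closed under mixing and post-processing. Filippov, Gudder,
Heinosaari and Lepp\"aj\"arvi divided such restrictions into three classes
and characterized the first one, in which the effects dictate the meters.
We determine when the other two classes occur. A closed convex set of
effects belongs to exactly one restriction if and only if it is a
cross-polytope with the zero and unit effects as opposite vertices. Meters
with four outcomes suffice to decide this, and in every other case there
are $2^{2^{\aleph_0}}$ restrictions with the same effects. We then quantify
how much can be lost in $d$-dimensional quantum theory when all effects are
kept. Every meter becomes effectively dichotomic under depolarizing noise
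of visibility $\sqrt{d/(d+1)}/(d-1)$, and this value is optimal if and only
if a symmetric informationally complete meter exists in dimension $d$.
Under the same condition we obtain the exact largest advantage of general
meters over dichotomic ones in state discrimination.
\end{abstract}

\maketitle

\section{Introduction}

General probabilistic theories (GPTs) describe a physical system by a convex
set of states and by the measurements that can be made on it. It is
customary to admit every mathematically consistent measurement. This
no-restriction hypothesis is not forced by operational considerations, and
theories in which some effects are missing have been studied in
\cite{JaLa13,WrWe20}, among other works. A theory may also keep all of its
effects and lose some of its meters. This happens, for instance, when every
available device has only two outcomes \cite{KlCa16,GuBaCuAc17,FiHeLe18}.

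Filippov, Gudder, Heinosaari and Lepp\"aj\"arvi \cite{FiGuHeLe20} placed
these possibilities in a common setting by requiring that the allowed meters
be closed under classical simulation. They separated restrictions induced by
a set of effects (R1), restrictions that keep all effects (R2), and the
remaining ones (R3). They proved that a consistent set of effects induces a
restriction of type (R1) exactly when it is convex. For (R2) they identified
the effectively dichotomic meters as the smallest possible restriction, and
for (R3) they gave examples. Two questions remain. For which sets of effects
do restrictions of types (R2) and (R3) exist? And how much weaker can a
restriction be than another one with the same effects?

The first question has been answered in special cases. For example, the
square is the only regular polygon on which all meters are effectively
dichotomic \cite{FiHeLe18}. In this work we answer it for every closed set
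of effects in every finite-dimensional GPT. The effects determine the meters
if and only if they form a cross-polytope, and otherwise the number of
restrictions is as large as it can be (Theorems \ref{thm:unique} and
\ref{thm:many}). In particular, class (R2) is empty precisely for
parallelotopes. We show that this special case is the operational form of
classical intersection theorems of Sz\H{o}kefalvi-Nagy and Hanner
\cite{Nagy54,Hanner56}.

In quantum theory the second question leads to the critical visibility
$\tau_d$, the largest visibility at which depolarizing noise makes all
meters on $\complex^d$ effectively dichotomic. The protocol of Oszmaniec,
Guerini, Wittek and Ac\'in \cite{OsGuWiAc17} gives $\tau_d\geq 1/d$. Hirsch
\emph{et al.} \cite{Hietal17} found the qubit value $\tau_2=\sqrt{2/3}$, and
we are not aware of an exact value for any $d\geq3$. Shi and Tang
\cite{ShTa20} proved that general meters outperform dichotomic ones by at
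most a factor $N/2$ in the discrimination of $N$ states, and asked for a
better bound when $N>d$. We prove (Theorem \ref{thm:sic}) that
\begin{equation}\label{eq:td}
\tau_d\ \geq\ t_d:=\frac{1}{d-1}\sqrt{\frac{d}{d+1}}\,,
\end{equation}
with equality if and only if a symmetric informationally complete (SIC)
meter exists on $\complex^d$. The advantage in state discrimination is at
most $d/(1+\sqrt{d/(d+1)})$, and this constant is optimal under the same
condition.

The analogous problem for projective simulators with any number of outcomes
behaves differently. There a visibility independent of $d$ suffices
\cite{KoOs25}, and the conjecture of \cite{OsGuWiAc17} that SIC meters are
the hardest to simulate is false \cite{Coetal25}. Our result shows that SIC
meters do have this extremal property for dichotomic simulators.

The paper proceeds as follows. Sec.~\ref{sec:prelim} fixes the notation.
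In Sec.~\ref{sec:fixed} we study the restrictions that share a set of
effects and draw the consequences for the three classes.
Sec.~\ref{sec:helly} relates effectively $n$-tomic meters to the geometry of
the state space. The quantum results are proved in Sec.~\ref{sec:quantum},
and Sec.~\ref{sec:conclusions} contains concluding remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{States, effects, meters}

We follow the conventions of \cite{FiGuHeLe20}. Let $V$ be a
finite-dimensional real vector space ordered by a closed generating proper
cone $V_+$, and let $u\in V^*$ be strictly positive. The state space is
$\state=\{s\in V_+ : u(s)=1\}$. The set $\effect$ of effects consists of the
functionals $e\in V^*$ with $0\leq e(s)\leq1$ on $\state$, and $o$ is the
zero effect. A meter is a finite tuple $\A=(\A_1,\ldots,\A_N)$ of effects
with sum $u$. Its range $\ran(\A)$ is the set of all partial sums
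$\sum_{x\in I}\A_x$. A meter is trivial if all its effects are multiples of
$u$. We write $\meter$ for the set of all meters.

In quantum theory on $\complex^d$ the states are the density operators, the
effects are the operators $0\leq E\leq\id$, and the meters are the POVMs
with finitely many outcomes.

\subsection{Simulation and restrictions}

A stochastic matrix $\nu$ post-processes a meter $\B$ into
$(\nu\circ\B)_y=\sum_x\nu_{xy}\B_x$. For $\mathcal B\subseteq\meter$, the
set $\simu{\mathcal B}$ consists of the finite mixtures of post-processings
of meters in $\mathcal B$. A \emph{restriction} is a nonempty set
$\rmeter\subseteq\meter$ with $\simu{\rmeter}=\rmeter$. For convenience we
count $\meter$ itself as a restriction. A restriction is \emph{closed} if
its $N$-outcome meters form a closed set for each $N$. Its \emph{effect set}
$\effect_{\rmeter}$ is the union of the ranges of its meters.

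For $K\subseteq\effect$ put
\begin{equation*}
\meter_K=\{\A\in\meter:\ran(\A)\subseteq K\},\qquad
\dich_K=\simu{\{(e,u-e):e\in K\}}.
\end{equation*}
A restriction $\rmeter\neq\meter$ is of type (R1) if $\rmeter=\meter_K$ for
some $K$, of type (R2) if $\effect_{\rmeter}=\effect$, and of type (R3)
otherwise. The meters simulable by meters with at most $n$ outcomes are
called effectively $n$-tomic, and they form the set $\eff n$. Thus
$\eff2=\dich_\effect$.

We call $K\subseteq\effect$ \emph{admissible} if it is convex, contains $o$,
and satisfies $u-K=K$. From \cite[Theorem 1]{FiGuHeLe20} we use the fact
that $\meter_K$ is simulation closed whenever $K$ is admissible. We also
need the following normal form, which for quantum meters goes back to
\cite{GuBaCuAc17}.

\begin{lemma}\label{lem:pairs}
Let $N\geq2$.
\begin{itemize}
\item[(a)] An $N$-outcome meter is effectively $n$-tomic if and only if it
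is a mixture of $N$-outcome meters with at most $n$ nonzero effects.
\item[(b)] Let $K$ be admissible. An $N$-outcome meter $\A$ is in $\dich_K$
if and only if there are $p_{xy}=p_{yx}\geq0$ and $b_{xy}\in p_{xy}K$, for
$x\neq y$, such that
\begin{equation}\label{eq:pairs}
\A_x=\sum_{y\neq x}b_{xy},\qquad b_{xy}+b_{yx}=p_{xy}u,\qquad
\sum_{x<y}p_{xy}=1 .
\end{equation}
\end{itemize}
The restrictions $\eff n$, and $\dich_K$ for closed $K$, are closed.
\end{lemma}

\begin{proof}
Every stochastic matrix is a mixture of deterministic ones, and a
deterministic post-processing cannot increase the number of nonzero effects.
Conversely, a meter with at most $n$ nonzero effects is a relabeling of a
meter with at most $n$ outcomes. This proves (a). For (b), argue in the same
way and use the convexity of $K$ to combine the terms supported on the same
pair of outcomes. The last claim holds because the convex hull of a compact
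set is compact in finite dimension.
\end{proof}

\section{Restrictions with a given set of effects}\label{sec:fixed}

We begin with a simple observation that organizes all restrictions by their
effects. For $K=\effect$ it is \cite[Proposition 4]{FiGuHeLe20}.

\begin{proposition}\label{prop:interval}
The effect set of a restriction is admissible. If $K$ is admissible, then a
restriction $\rmeter$ has effect set $K$ if and only if
$\dich_K\subseteq\rmeter\subseteq\meter_K$. Both $\dich_K$ and $\meter_K$
are such restrictions.
\end{proposition}

\begin{proof}
If $e\in\ran(\A)$, then $(e,u-e)$ is a post-processing of $\A$. Hence
$e\in\effect_{\rmeter}$ if and only if $(e,u-e)\in\rmeter$. This shows that
$\effect_{\rmeter}$ is admissible and gives the first inclusion. The second
inclusion holds by definition. Conversely, $\meter_K$ is simulation closed
and contains $(e,u-e)$ for all $e\in K$. It therefore contains $\dich_K$,
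and every restriction between the two has effect set $K$.
\end{proof}

\subsection{Characterization of uniqueness}

We say that $K\subseteq\effect$ is an \emph{effect cross-polytope} if
\begin{equation}\label{eq:cross}
K=\conv\{o,u,e_1,u-e_1,\ldots,e_k,u-e_k\}
\end{equation}
for some $k\geq0$ and effects $e_j$ such that $u,e_1,\ldots,e_k$ are
linearly independent.

\begin{theorem}\label{thm:unique}
For a closed admissible set $K$ the following are equivalent.
\begin{itemize}
\item[(i)] Exactly one restriction has effect set $K$.
\item[(ii)] Every meter in $\meter_K$ with at most four outcomes is in
$\dich_K$.
\item[(iii)] $K$ is an effect cross-polytope.
\end{itemize}
\end{theorem}

We prepare the proof with two lemmas. Let $W$ be the linear span of $K$.
Interiors and boundaries are taken in $W$. Since $K$ contains $o$ and is
symmetric about $u/2$, the effects $tu$ with $0<t<1$ are interior points of
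$K$. The set
\begin{equation*}
\state_K=\{\varphi\in W^*:\varphi(u)=1,\ \varphi\geq0\text{ on }K\}
\end{equation*}
is therefore compact. It contains the restrictions of all states to $W$, so
it separates the points of $W$. For $f,g\in W$ we put
\begin{equation*}
\Lambda(f)=\max_{\varphi\in\state_K}\varphi(f),\qquad
\lambda(f)=\min_{\varphi\in\state_K}\varphi(f),
\end{equation*}
and we write $f\preceq g$ if $\lambda(g-f)\geq0$. Every $f\in K$ satisfies
$o\preceq f\preceq u$.

\begin{lemma}\label{lem:interval}
If \textup{(ii)} holds, then $K=\{f\in W:o\preceq f\preceq u\}$.
\end{lemma}

\begin{proof}
We first prove the implication
\begin{equation}\label{eq:top}
f\in\partial K\ \text{ and }\ f-\varepsilon u\in K\text{ for some }
\varepsilon>0\quad\Longrightarrow\quad\Lambda(f)=1 .
\end{equation}
Choose a nonzero $\varphi\in W^*$ whose maximum $\mu$ on $K$ is attained at
$f$. Note that $\mu\geq\varphi(o)=0$. The meter
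$(\varepsilon u,\,f-\varepsilon u,\,u-f)$ is in $\meter_K$, so it has a
decomposition \eqref{eq:pairs}. This gives
\begin{equation*}
\varepsilon u=b_{12}+b_{13},\qquad f=p_{12}u+b_{13}+b_{23}.
\end{equation*}
We have $\varphi(u)\leq\mu$ and $\varphi(b_{x3})\leq p_{x3}\mu$. Suppose that
$\varphi(u)<\mu$. Then $\varphi(f)=\mu$ forces $p_{12}=0$ and
$\varphi(b_{13})=p_{13}\mu$. It follows that
$\varepsilon u=b_{13}\in p_{13}K$, so $\varepsilon\leq p_{13}$, and
$\varepsilon\varphi(u)=p_{13}\mu\geq\varepsilon\mu$. This is a
contradiction, so $\varphi(u)=\mu$. Since $K=u-K$, the minimum of $\varphi$
on $K$ is $0$, and $\mu>0$ because $\varphi\neq0$. Hence
$\varphi/\mu\in\state_K$, which proves \eqref{eq:top}.

For an interior point $f$ of $K$, take the largest $\beta>0$ with
$f+\beta u\in K$. Applying \eqref{eq:top} to $f+\beta u$ gives
$\beta=1-\Lambda(f)$. By continuity,
\begin{equation*}
f+(1-\Lambda(f))u\in K\qquad\text{for all }f\in K .
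\end{equation*}
Now let $f\in\partial K$ and $\Lambda(f)<1$. Taking complements, we see that
\eqref{eq:top} applies to $u-f$ with $\varepsilon=1-\Lambda(f)$. Thus
$\lambda(f)=0$. Consequently $\partial K$ does not meet the open convex set
$\{f:\lambda(f)>0,\ \Lambda(f)<1\}$. This set contains $u/2$, so it lies in
$K$. Its closure is $\{f:o\preceq f\preceq u\}$.
\end{proof}

Let $X$ be the set of extreme points of $K$ other than $o$ and $u$. It is
closed under complements. We call a list $e_1,\ldots,e_j\in X$
\emph{reduced} if no two of its members are equal or complementary. A list
stays reduced when some members are replaced by their complements.

\begin{lemma}\label{lem:common}
If \textup{(ii)} holds, then for every reduced list $e_1,\ldots,e_j$ there
is $\varphi\in\state_K$ with $\varphi(e_1)=\cdots=\varphi(e_j)=1$.
\end{lemma}

\begin{proof}
Let $e\in X$. By Lemma \ref{lem:interval}, $e/\Lambda(e)\in K$, so
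extremality gives $\Lambda(e)=1$. This settles $j=1$. Applied to $u-e$, it
also gives $\lambda(e)=0$. We claim that
\begin{equation}\label{eq:ray}
o\preceq f\preceq e\quad\Longrightarrow\quad f\text{ is a multiple of }e .
\end{equation}
Indeed, $(f,\,e-f,\,u-e)$ is in $\meter_K$ by Lemma \ref{lem:interval}, and
\eqref{eq:pairs} yields $e=p_{12}u+b_{13}+b_{23}$. From $\lambda(e)=0$ we
get $p_{12}=0$, and then extremality gives $f=b_{13}=p_{13}e$.

Let $j\geq2$ and assume the statement for shorter lists. Put $r=\min(j,3)$,
$a_1=e_1$, $a_2=e_2$ and, if $j\geq3$, $a_3=e_3+\cdots+e_j$. By the
induction hypothesis, $\sum_{x\leq r}\Lambda(a_x)=j$. Let
$L=\Lambda(a_1+\cdots+a_r)$. By Lemma \ref{lem:interval}, the meter
\begin{equation*}
\A=\Bigl(\frac{a_1}L,\ \ldots,\ \frac{a_r}L,\ u-\frac{a_1+\cdots+a_r}L\Bigr)
\end{equation*}
is in $\meter_K$. It has at most four outcomes, so it has a decomposition
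\eqref{eq:pairs}.

Suppose that $p_{xy}>0$ for some $x<y\leq r$. Then $g=b_{xy}/p_{xy}\in K$
satisfies $g\preceq c\,e_x$ and $u-g\preceq c\,a_y$, where
$c=1/(Lp_{xy})$. By \eqref{eq:ray}, $g$ is a multiple of $e_x$, and the
multiplier is $\Lambda(g)\leq1$. Therefore
\begin{equation}\label{eq:dominate}
u-e_x\preceq c\,a_y .
\end{equation}
If $y=2$, then \eqref{eq:ray} and $\Lambda(u-e_1)=\Lambda(e_2)=1$ imply
$u-e_1=e_2$, which is excluded. If $y=3$, apply the induction hypothesis to
the reduced list $u-e_x,u-e_3,\ldots,u-e_j$ of length $j-1$. It provides
$\varphi\in\state_K$ with $\varphi(u-e_x)=1$ and $\varphi(a_3)=0$, contrary
to \eqref{eq:dominate}.

Hence $p_{xy}=0$ for all $x<y\leq r$, and
$a_x/L=b_{x,r+1}\in p_{x,r+1}K$ for $x\leq r$. It follows that
\begin{equation*}
\frac jL=\sum_{x\leq r}\frac{\Lambda(a_x)}L\leq\sum_{x\leq r}p_{x,r+1}\leq1 .
\end{equation*}
Thus some $\varphi\in\state_K$ has $\varphi(e_1+\cdots+e_j)\geq j$, and each
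term must equal $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By Proposition \ref{prop:interval}, (i) means $\meter_K=\dich_K$. So (i)
implies (ii).

Assume (ii) and let $e_1,\ldots,e_j$ be a reduced list. Replace some members
by their complements and use Lemma \ref{lem:common}. We find that
$(\varphi(e_1),\ldots,\varphi(e_j))$ takes every value in $\{0,1\}^j$ as
$\varphi$ ranges over $\state_K$. Hence $u,e_1,\ldots,e_j$ are linearly
independent, and in particular $j<\dim W$. A reduced list of maximal length
contains one member of each complementary pair in $X$. Since $K$ is the
convex hull of its extreme points, (iii) follows.

Finally, assume \eqref{eq:cross} and let $\A\in\meter_K$. Write
\begin{equation*}
\A_x=\gamma_xu+\sum_{j=1}^k\bigl(\alpha_{xj}e_j+\beta_{xj}(u-e_j)\bigr)
\end{equation*}
with nonnegative coefficients. Summing over $x$ and using linear
independence, we get $\sum_x\alpha_{xj}=\sum_x\beta_{xj}=:p_j$ and
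$\sum_x\gamma_x+\sum_jp_j=1$. For $p_j>0$, the rows $(\alpha_{xj}/p_j)_x$
and $(\beta_{xj}/p_j)_x$ define a post-processing of $(e_j,u-e_j)$. The
meter $\A$ is a mixture of these post-processings, with weights $p_j$, and
of a trivial meter. Thus $\A\in\dich_K$, and (i) holds.
\end{proof}

\subsection{The number of restrictions}

When uniqueness fails, the interval in Proposition \ref{prop:interval} is
very large. Here $K$ need not be closed.

\begin{theorem}\label{thm:many}
Let $K$ be an admissible set whose closure is not an effect cross-polytope.
There is a set $\Gamma\subset\meter_K$ of continuum many meters, each with
at most four outcomes, such that
\begin{equation}\label{eq:embed}
\simu{\dich_K\cup Y}\cap\Gamma=Y\qquad\text{for every }Y\subseteq\Gamma .
\end{equation}
Consequently, exactly $2^{2^{\aleph_0}}$ restrictions have effect set $K$.
If $K$ is closed, they include continuum many closed restrictions none of
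which contains another.
\end{theorem}

\begin{proof}
Let $\bar K$ be the closure of $K$. By Theorem \ref{thm:unique} there is
$\A\in\meter_{\bar K}\setminus\dich_{\bar K}$ with $N\leq4$ outcomes. For
$v=(v_1,\ldots,v_N)\in(W^*)^N$ write
$\langle\B,v\rangle=\sum_yv_y(\B_y)$, and let $h(v)$ be the maximum of this
quantity over the $N$-outcome meters in $\dich_{\bar K}$. By Lemma
\ref{lem:pairs} and convex separation, $\langle\A,v\rangle>h(v)$ for some
$v$. After a small perturbation of $v$, the numbers
$v_1(\A_x),\ldots,v_N(\A_x)$ are distinct for each nonzero $\A_x$.

Send each such outcome $x$ to the $y$ that maximizes $v_y(\A_x)$. Delete the
unused outcomes $y$ and the corresponding $v_y$; this does not increase
$h(v)$. We obtain a meter $\B\in\meter_{\bar K}$ with $n\leq4$ outcomes such
that
\begin{equation}\label{eq:strict}
\langle\B,v\rangle>h(v),\qquad v_y(\B_y)>v_z(\B_y)\quad\text{for all }z\neq y .
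\end{equation}
Here $n\geq3$, since $\B\notin\dich_{\bar K}$.

Mix $\B$ with a small amount of the trivial meter $(u/n,\ldots,u/n)$. This
preserves \eqref{eq:strict}. It also moves every nonempty proper partial sum
into the interior of $\bar K$, which equals the interior of $K$. Hence the
meters in $\meter_K$ that satisfy \eqref{eq:strict} contain a nonempty open
subset of the affine space $\{\C\in W^n:\sum_y\C_y=u\}$. This space has
dimension $(n-1)\dim W\geq4$, because $\bar K\neq\conv\{o,u\}$. The open
subset therefore contains a circle $\Gamma$ on which
$\langle\,\cdot\,,v\rangle$ has a constant value $c>h(v)$.

Let $\B'\in\Gamma$ be a mixture of post-processings $\nu\circ\C$ with
$\C\in\dich_K\cup Y$. If $\C\in\dich_K$, then
$\langle\nu\circ\C,v\rangle\leq h(v)<c$. If $\C\in Y$, then
\begin{equation*}
\langle\nu\circ\C,v\rangle=\sum_{y,z}\nu_{yz}v_z(\C_y)\leq c ,
\end{equation*}
and by \eqref{eq:strict} equality holds only when $\nu$ is the identity.
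Since $\langle\B',v\rangle=c$, we conclude that $\B'\in\conv(Y)$. Every
point of a circle is an extreme point of its convex hull, so $\B'\in Y$.
This proves \eqref{eq:embed}.

By Proposition \ref{prop:interval}, all the restrictions
$\simu{\dich_K\cup Y}$ have effect set $K$. Their number is
$2^{2^{\aleph_0}}$, which is also the number of all subsets of $\meter$. If
$K$ is closed and $Y$ is a singleton, then the $N$-outcome meters in
$\simu{\dich_K\cup Y}$ form the convex hull of a compact set for every $N$.
This gives the last claim.
\end{proof}

\subsection{Consequences for the three classes}

We can now say exactly where the classes (R2) and (R3) occur.

\begin{corollary}\label{cor:classes}
\leavevmode
\begin{itemize}
\item[(a)] A state space admits a restriction of type \textup{(R2)} if and
only if it is not a parallelotope.
\item[(b)] A closed admissible set $K\neq\effect$ is the effect set of a
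restriction of type \textup{(R3)} if and only if it is not an effect
cross-polytope.
\end{itemize}
In both cases, if one such restriction exists, then there are
$2^{2^{\aleph_0}}$ of them.
\end{corollary}

\begin{proof}
Suppose that $\rmeter=\meter_{K'}$ has effect set $K$. Then $K\subseteq K'$,
so $\meter_K\subseteq\rmeter\subseteq\meter_K$. Hence a restriction with
effect set $K$ that differs from $\meter_K$ is not of type (R1). It is of
type (R2) if $K=\effect$ and of type (R3) otherwise.

By Theorems \ref{thm:unique} and \ref{thm:many}, it remains to check that
$\effect$ is an effect cross-polytope exactly when $\state$ is a
parallelotope. If $\effect$ has the form \eqref{eq:cross}, then
$u,e_1,\ldots,e_k$ is a basis of $V^*$ and
$\state=\{s:u(s)=1,\ 0\leq e_j(s)\leq1\ \forall j\}$. Conversely, let
$\state=[0,1]^k$ with coordinate effects $e_j$. Then
$tu+\sum_ja_j(e_j-u/2)$ is an effect if and only if
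$\sum_j|a_j|\leq2\min(t,1-t)$, and this describes the set \eqref{eq:cross}.
\end{proof}

\section{Restriction class (R2) and intersections of homothets}\label{sec:helly}

The main examples of type (R2) are the sets $\eff n$, whenever they differ
from $\meter$. In this section we express their distance from $\meter$
through the shape of the state space. Fix a state $s_0$ and define
depolarizing noise with visibility $t$ by
\begin{equation*}
\Phi_t(e)=te+(1-t)e(s_0)u .
\end{equation*}
The map $\Phi_t$ acts on a meter effect by effect, and it commutes with
mixing and post-processing. Let $V_0=\ker u$ and
$\state_0=\state-s_0\subseteq V_0$.

\begin{proposition}\label{prop:helly}
For $n,N\geq2$ and $0<t\leq1$ the following are equivalent.
\begin{itemize}
\item[(i)] $\Phi_t(\A)\in\eff n$ for every $N$-outcome meter $\A$.
\item[(ii)] Whenever $c_1,\ldots,c_N\in V_0$ and $r_1,\ldots,r_N\geq0$ are
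such that any $n$ or fewer of the sets $c_x+r_x\state_0$ have a common
point, all the sets $c_x+(r_x/t)\state_0$ have a common point.
\end{itemize}
\end{proposition}

\begin{proof}
For $v\in V^N$ and nonempty $I\subseteq\{1,\ldots,N\}$, let $g_I(v)$ be the
maximum of $\sum_{x\in I}\A_x(v_x)$ over meters with outcome set $I$. The
uniform trivial meter is strictly feasible, so conic duality (cf.\
\cite{BaKiKw17}) gives
\begin{equation*}
g_I(v)=\min\{u(\sigma):\sigma-v_x\in V_+\text{ for all }x\in I\}.
\end{equation*}
Put $v^t_x=tv_x+(1-t)u(v_x)s_0$, so that $\Phi_t(e)(v_x)=e(v_x^t)$. By Lemma
\ref{lem:pairs}(a) and convex separation, (i) is equivalent to
\begin{equation*}
g_{\{1,\ldots,N\}}(v^t)\leq\max_{|I|\leq n}g_I(v)\qquad\text{for all }v .
\end{equation*}
Adding $\alpha s_0$ to every $v_x$ adds $\alpha$ to both sides. So (i) holds
if and only if the left side is nonpositive whenever the right side is.

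Write $v_x=c_x-r_xs_0$ with $c_x\in V_0$. Then $v^t_x=tc_x-r_xs_0$. We have
$g_I(v)\leq0$ if and only if $V_0$ meets $\bigcap_{x\in I}(v_x+V_+)$, since
a feasible $\sigma$ stays feasible when a positive multiple of $s_0$ is
added. The set $V_0\cap(v_x+V_+)$ is empty for $r_x<0$ and equals
$c_x+r_x\state_0$ for $r_x\geq0$. The same statements hold for $v^t$, with
$tc_x$ in place of $c_x$. Rescaling by $1/t$ gives the equivalence with (ii).
\end{proof}

For $t=1$ we see that $\eff n=\meter$ if and only if the homothets of
$\state$ have Helly number at most $n$. In the case $K=\effect$, Theorem
\ref{thm:unique} therefore corresponds to the characterization of
parallelotopes by pairwise intersecting translates
\cite{Nagy54,Hanner56}. The role of the number four in that setting was
found by Hanner. For $n=2$ and a state space symmetric about $s_0$, the
best factor $1/t$ is Gr\"unbaum's expansion constant \cite{Gr59}.

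\begin{example}[\emph{Three outcomes do not suffice in Theorem
\ref{thm:unique}}]
Let $\state_0$ be the unit ball of $\ell_1^3$, an octahedron. We recall why
three pairwise intersecting balls $c_x+r_x\state_0$ have a common point. Let
$z$ be the coordinatewise median of the centers, and put
$\delta_x=\|c_x-z\|_1$. For $x\neq y$ we have
$\delta_x+\delta_y=\|c_x-c_y\|_1\leq r_x+r_y$. So $\delta_x>r_x$ for at most
one $x$, and moving $z$ towards that center by $\delta_x-r_x$ produces a
common point. By Proposition \ref{prop:helly}, every three-outcome meter is
effectively dichotomic. The octahedron is not a parallelotope, so some
four-outcome meter is not effectively dichotomic.
\end{example}

\section{Quantum restrictions, noise and SIC meters}\label{sec:quantum}

We now consider quantum theory on $\complex^d$, $d\geq2$, with $s_0=\id/d$.
Thus $\Phi_t(E)=tE+(1-t)\tr{E}\id/d$. Define
\begin{equation*}
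\tau(\A)=\max\{t\in[0,1]:\Phi_t(\A)\in\eff2\},\qquad
\tau_d=\inf_{\A\in\meter}\tau(\A).
\end{equation*}
By convexity, $\Phi_t(\A)$ is effectively dichotomic for all
$0\leq t\leq\tau(\A)$.

\subsection{A simulation scheme for rank-one meters}

A rank-one meter with $N$ nonzero effects has the form $\A_x=dw_xP_x$, where
the $P_x$ are rank-one projections and the $w_x>0$ sum to one. We put
\begin{equation*}
Q=\sum_xw_x^2,\qquad c_{xy}=\tr{P_xP_y}.
\end{equation*}
Since $w_x\leq1/d$ and $\sum_xw_xP_x=\id/d$, we have
\begin{equation}\label{eq:frame}
\frac1N\leq Q\leq\frac1d,\qquad\sum_{x,y}w_xw_yc_{xy}=\frac1d .
\end{equation}
The meter is \emph{equiangular} if $w_x=1/N$ for all $x$ and $c_{xy}$ has
the same value for all $x\neq y$. A SIC meter is an equiangular meter with
$N=d^2$.

Our scheme depends on a probability vector $m=(m_1,\ldots,m_N)$. Let
$\ell_{xy}(m)$ be the largest eigenvalue of $m_x\A_y-m_y\A_x$, and define
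\begin{equation*}
\eta_x(m)=\sum_y\ell_{xy}(m)-m_x,\qquad
\kappa(\A)=\min_m\max_x\frac{\eta_x(m)}{w_x}.
\end{equation*}

\begin{lemma}\label{lem:scheme}
We have $\kappa(\A)\geq0$ and $\tau(\A)\geq1/(1+\kappa(\A))$.
\end{lemma}

\begin{proof}
Choose $m$ attaining $\kappa=\kappa(\A)$ and set
\begin{equation*}
b_{xy}=m_y\A_x-m_x\A_y+\ell_{xy}\id .
\end{equation*}
These operators are positive semidefinite, $b_{xx}=0$, and
\begin{equation*}
b_{xy}+b_{yx}=(\ell_{xy}+\ell_{yx})\id,\qquad\sum_yb_{xy}=\A_x+\eta_x\id .
\end{equation*}
As $\A_x$ has a nontrivial kernel, $\eta_x\geq0$, and so $\kappa\geq0$. For
$t=1/(1+\kappa)$ we get
\begin{equation*}
\Phi_t(\A_x)=t(\A_x+\kappa w_x\id)
=\sum_{y\neq x}tb_{xy}+t(\kappa w_x-\eta_x)\id .
\end{equation*}
Each pair $(tb_{xy},tb_{yx})$ is a nonnegative multiple of a dichotomic
meter. The remaining terms form a nonnegative multiple of a trivial meter.
The multipliers add up to one because $\Phi_t(\A)$ is normalized. Hence
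$\Phi_t(\A)\in\eff2$.
\end{proof}

The choice $m=w$ is natural for equiangular meters, but unequal weights
require an optimization over $m$. We carry it out by a minimax argument. The
Cauchy--Schwarz step below is modeled on the classical proof of Jung's
theorem for Euclidean balls; see \cite{Gr59} for expansion constants and
their relation to Jung's constant.

\begin{lemma}\label{lem:key}
Every rank-one meter with $N$ nonzero effects satisfies
\begin{equation}\label{eq:key}
1+\kappa(\A)\leq\sqrt{d(d-1)(1-Q)}\leq\sqrt{d(d-1)(1-1/N)} .
\end{equation}
If the leftmost and rightmost terms are equal, then $\A$ is equiangular.
\end{lemma}

\begin{proof}
For probability vectors $m$ and $\pi$ let
$F(m,\pi)=\sum_x\pi_x\eta_x(m)/w_x$. This function is continuous, linear in
$\pi$, and convex in $m$, since the largest eigenvalue is convex. By the
minimax theorem \cite{Sion58},
\begin{equation}\label{eq:minimax}
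\kappa(\A)=\max_\pi\min_mF(m,\pi).
\end{equation}
The inner minimum is continuous in $\pi$, so it is enough to bound it for
strictly positive $\pi$. For such $\pi$ choose
\begin{equation*}
R=\sum_x\frac{w_x^2}{\pi_x},\qquad r_x=\frac{R\pi_x}{w_x},\qquad
m_x=\frac{w_x}{r_x}.
\end{equation*}
Then
\begin{equation}\label{eq:moments}
\sum_xm_x=1,\qquad\sum_xm_xr_x=1,\qquad\sum_xm_xr_x^2=R ,
\end{equation}
and in particular $R\geq1$.

We have $m_x\A_y-m_y\A_x=d\,m_xm_y(r_yP_y-r_xP_x)$. On a two-dimensional
subspace containing the ranges of $P_x$ and $P_y$, the operator in
parentheses has trace $r_y-r_x$ and determinant $-r_xr_y(1-c_{xy})\leq0$. It
vanishes on the orthogonal complement. Therefore
\begin{equation*}
\ell_{xy}=\frac d2\,m_xm_y(r_y-r_x+g_{xy}),\qquad
g_{xy}=\sqrt{(r_x+r_y)^2-4r_xr_yc_{xy}} .
\end{equation*}
Note that $g_{xy}=g_{yx}$ and $g_{xx}=0$. Using \eqref{eq:moments} and
symmetrizing, we obtain
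\begin{equation}\label{eq:F}
\begin{split}
R\,F(m,\pi)&=\sum_xr_x\eta_x\\
&=\frac d2(1-R)-1+\frac d4\sum_{x\neq y}m_xm_y(r_x+r_y)g_{xy}.
\end{split}
\end{equation}
By \eqref{eq:frame}, \eqref{eq:moments} and $m_xr_x=w_x$,
\begin{align*}
\sum_{x\neq y}m_xm_y(r_x+r_y)^2&=2R+2-4Q,\\
\sum_{x\neq y}m_xm_yg_{xy}^2&=2R+2-4/d .
\end{align*}
The Cauchy--Schwarz inequality applied to \eqref{eq:F} now gives
$F(m,\pi)\leq G(1/R)$, where
\begin{equation*}
G(s)=\Bigl(\frac d2-1\Bigr)s-\frac d2
+\frac d2\sqrt{\bigl(1+(1-2Q)s\bigr)\bigl(1+(1-2/d)s\bigr)} .
\end{equation*}
Since $Q\leq1/d\leq1/2$, the function $G$ is nondecreasing on $[0,1]$. Hence
\begin{equation*}
F(m,\pi)\leq G(1)=\sqrt{d(d-1)(1-Q)}-1 ,
\end{equation*}
and \eqref{eq:key} follows.

Suppose that equality holds throughout \eqref{eq:key}. Then $Q=1/N$, so
$w_x=1/N$. If $N=2$ there is nothing more to prove. If $N\geq3$, then $G$ is
strictly increasing. Take a sequence of strictly positive vectors $\pi$
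converging to a maximizer in \eqref{eq:minimax}. Along this sequence
\begin{equation*}
\min_{m'}F(m',\pi)\leq F(m,\pi)\leq G(1/R)\leq G(1)=\kappa(\A),
\end{equation*}
and the first term tends to $\kappa(\A)$. Thus $R\to1$. Since
$\sum_xw_x(r_x+r_x^{-1}-2)=R-1$, we get $r_x\to1$ and $m_x\to1/N$. Passing
to the limit in \eqref{eq:F} yields
\begin{equation*}
\frac d{N^2}\sum_{x\neq y}\sqrt{1-c_{xy}}=\sqrt{d(d-1)(1-1/N)} .
\end{equation*}
On the other hand, $\sum_{x\neq y}(1-c_{xy})=N^2(1-1/d)$ by
\eqref{eq:frame}. This is the equality case of the Cauchy--Schwarz
inequality for these $N(N-1)$ terms, so all $c_{xy}$ with $x\neq y$ are
equal.
\end{proof}

\subsection{The critical visibility}

The scheme turns out to be optimal for equiangular meters.

\begin{theorem}\label{thm:etf}
Every rank-one meter $\A$ on $\complex^d$ with $N$ nonzero effects satisfies
\begin{equation*}
\tau(\A)\geq\sqrt{\frac{N}{d(d-1)(N-1)}}\,,
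\end{equation*}
with equality if and only if $\A$ is equiangular.
\end{theorem}

\begin{proof}
Lemmas \ref{lem:scheme} and \ref{lem:key} give the inequality and show that
equality implies equiangularity. Conversely, let $\A$ be equiangular with
common overlap $c$. By \eqref{eq:frame}, $1-c=N(d-1)/(d(N-1))$. For
$x\neq y$ and any effect $E$,
\begin{equation*}
\tr{P_xE}+\tr{P_y(\id-E)}=1+\tr{(P_x-P_y)E}\leq1+\sqrt{1-c}\,.
\end{equation*}
By Lemma \ref{lem:pairs}, every $N$-outcome meter $\B\in\eff2$ therefore
obeys
\begin{equation}\label{eq:witness}
\sum_x\tr{P_x\B_x}\leq1+\sqrt{1-c}\,.
\end{equation}
For $\B=\Phi_t(\A)$ the left side is $1+(d-1)t$. Hence
$\tau(\A)\leq\sqrt{1-c}/(d-1)$, which is the stated value.
\end{proof}

\begin{theorem}\label{thm:sic}
For every $d\geq2$ and every meter $\A$ on $\complex^d$, the meter
$\Phi_{t_d}(\A)$ is effectively dichotomic, where $t_d$ is given by
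\eqref{eq:td}. Moreover, $\tau_d=t_d$ if and only if a SIC meter exists on
$\complex^d$.
\end{theorem}

\begin{proof}
By spectral decomposition, $\A$ is a post-processing of a rank-one meter
$(a_xP_x)_x$. The set $\{a\geq0:\sum_xa_xP_x=\id\}$ is a polytope. At each
of its vertices the $P_x$ with $a_x>0$ are linearly independent. Thus $\A$
is simulable by rank-one meters with at most $d^2$ nonzero effects. Since
$\Phi_t$ commutes with simulation, $\tau_d$ is the infimum of $\tau$ over
these meters. The bound in Theorem \ref{thm:etf} decreases with $N$ and
equals $t_d$ at $N=d^2$. So $\tau_d\geq t_d$, with equality if a SIC meter
exists.

Conversely, suppose that $\tau_d=t_d$. Choose rank-one meters $\A^{(i)}$
with at most $d^2$ nonzero effects and $\tau(\A^{(i)})\to t_d$. By Lemmas
\ref{lem:scheme} and \ref{lem:key}, we have $1+\kappa(\A^{(i)})\to1/t_d$ and
$Q^{(i)}\to1/d^2$. Hence $\A^{(i)}$ has exactly $d^2$ nonzero effects for
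large $i$, and
\begin{equation*}
\sum_x\bigl(w^{(i)}_x-1/d^2\bigr)^2=Q^{(i)}-1/d^2\to0 .
\end{equation*}
A subsequence converges to a rank-one meter $\A$ with $d^2$ equal weights.
The function $\kappa$ is continuous as long as all weights are positive,
because it is the minimum over a fixed compact set of a jointly continuous
function. Therefore $1+\kappa(\A)=1/t_d$, and $\A$ is a SIC meter by Lemma
\ref{lem:key}.
\end{proof}

\begin{remark}\label{rem:zauner}
SIC meters are known explicitly in many dimensions, including $d=2,3,4$
\cite{ReBlScCa04}. So $\tau_3=\sqrt3/4$ and $\tau_4=2/(3\sqrt5)$, to be
compared with the lower bounds $1/3$ and $1/4$ from \cite{OsGuWiAc17}.
Existence in every dimension is Zauner's conjecture. A proof has been given
in a recent preprint of Radchenko and Wheeler; see the account in
\cite{Va26}. Combined with that result, Theorem \ref{thm:sic} gives
$\tau_d=t_d$ for all $d$. None of our proofs depends on it.
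\end{remark}

\subsection{Consequences for restrictions and state discrimination}

Theorem \ref{thm:sic} limits all restrictions of type (R2) at once. It also
applies to restrictions whose effects are depolarized, a set of effects
considered in \cite[Example 3]{FiGuHeLe20}.

\begin{corollary}\label{cor:restrictions}
Let $0<s\leq1$, and let $\rmeter$ be a restriction on $\complex^d$ whose
effect set contains $\Phi_s(\effect)$. Then $\Phi_{st_d}(\A)\in\rmeter$ for
every meter $\A$. If a SIC meter exists, the visibility $st_d$ cannot be
increased for $\rmeter=\dich_{\Phi_s(\effect)}$. This restriction is of type
\textup{(R2)} for $s=1$ and of type \textup{(R3)} for $s<1$.
\end{corollary}

\begin{proof}
We have $\Phi_s\Phi_t=\Phi_{st}$ and
$\Phi_s(\eff2)=\dich_{\Phi_s(\effect)}\subseteq\rmeter$. The first claim now
follows from Theorem \ref{thm:sic}. Let $\A$ be a SIC meter and suppose that
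$\Phi_t(\A)=\Phi_s(\B)$ with $\B\in\eff2$. Since $\Phi_s$ is an invertible
linear map, $\B=\Phi_{t/s}(\A)$, and \eqref{eq:witness} gives
$t/s\leq t_d$. Finally, $K=\Phi_s(\effect)$ has infinitely many extreme
points, so $\dich_K\neq\meter_K$ by Theorem \ref{thm:unique}. As
$K\neq\effect$ for $s<1$, the types follow as in Corollary
\ref{cor:classes}.
\end{proof}

Consider now at least two states $\varrho_x$ with prior probabilities $p_x$.
Let $p_{\rm guess}$ be the maximum of $\sum_xp_x\tr{\varrho_x\A_x}$ over all
meters, and let $p^{(2)}_{\rm guess}$ be its maximum over $\eff2$. By Lemma
\ref{lem:pairs} and Helstrom's formula for two states,
\begin{equation*}
p^{(2)}_{\rm guess}=\max_{x\neq y}\tfrac12
\bigl(p_x+p_y+\|p_x\varrho_x-p_y\varrho_y\|_1\bigr).
\end{equation*}
Every restriction of type (R2) achieves at least this success probability.

\begin{corollary}\label{cor:discrimination}
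Every ensemble of states on $\complex^d$ satisfies
\begin{equation*}
p_{\rm guess}\leq\frac{d}{1+\sqrt{d/(d+1)}}\;p^{(2)}_{\rm guess}\,.
\end{equation*}
The constant is optimal if and only if a SIC meter exists on $\complex^d$.
In that case it is attained by the $d^2$ equiprobable SIC states.
\end{corollary}

\begin{proof}
For $E\geq0$ we have $\tr{E}\id\geq E$, and so
$\Phi_t(E)\geq\frac{1+(d-1)t}{d}E$ for $t\in[0,1]$. Applying $\Phi_{\tau_d}$
to an optimal meter gives
\begin{equation*}
p^{(2)}_{\rm guess}\geq\frac{1+(d-1)\tau_d}{d}\,p_{\rm guess}.
\end{equation*}
By Theorem \ref{thm:sic} this implies the inequality, with a strictly
smaller constant if there is no SIC meter. For the equiprobable SIC states,
the SIC meter itself succeeds with probability $1/d$, while
$p^{(2)}_{\rm guess}=(1+\sqrt{d/(d+1)})/d^2$.
\end{proof}

For comparison, the visibility $1/d$ gives the constant $d^2/(2d-1)$, and
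orthogonal states show that the constant cannot be below $d/2$. Corollary
\ref{cor:discrimination} identifies the exact value between these two. For
dichotomic simulators and $N\geq d^2$ states, it answers the question of
\cite{ShTa20} in every dimension with a SIC meter.

\section{Discussion and conclusions}\label{sec:conclusions}

We have determined when the effects of a restricted theory fix its meters.
Convexity guarantees that a set of effects belongs to at least one
restriction \cite{FiGuHeLe20}. By Theorem \ref{thm:unique}, a closed set
belongs to only one exactly when it is an effect cross-polytope. In all
other cases Theorem \ref{thm:many} places a copy of the power set of the
continuum between the smallest and the largest restriction, and the
differences are already visible with four outcomes. Restrictions of types
(R2) and (R3) are therefore the rule. Outside one explicit family, a list of
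allowed effects is an incomplete specification of a theory.

In quantum theory the ambiguity is bounded. Any restriction that keeps all
effects contains every meter at visibility $t_d$, and it retains a fraction
$(1+\sqrt{d/(d+1)})/d$ of the optimal success probability in state
discrimination. SIC meters attain both bounds, and either bound is sharp
only if a SIC meter exists. Through Proposition \ref{prop:helly}, this is
also a theorem of Jung's type for the set of density operators: finitely
many pairwise intersecting homothets of $\state-\id/d$ have a common point
after each is dilated about its own center by the factor
$(d-1)\sqrt{(d+1)/d}$.

Two questions are left open. We have not decided uniqueness for non-closed
effect sets whose closure is an effect cross-polytope. We have also not
determined the quantum critical visibilities of $\eff n$ for $3\leq n<d^2$.
Proposition \ref{prop:helly} turns the latter into an intersection problem,
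but our simulation scheme relies on the two-dimensional geometry of a pair
of rank-one effects.

\end{document}
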